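# The maximal multiplicity of the groundstate of a Schrödinger operator with zero magnetic field and half-integer circulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider magnetic Schrödinger operators with zero field on a plane region with $k$ holes, with circulation $1/2$ around each hole. We show that the multiplicity of the first eigenvalue is at most $\lceil k/2\rceil+1$, and that on every such region this value is attained for some smooth electric potential. Holes with integer circulation may be added without changing the answer. This gives the optimal form of a bound of Helffer, M. and T. Hoffmann-Ostenhof and Owen, and answers their question about the growth of the maximal multiplicity.

## 1. Introduction and statement of results

Throughout, $\Omega\subset\mathbb R^2$ is a bounded connected open set with smooth boundary and $k$ holes. Given a real potential $V\in C^\infty(\overline\Omega)$ and a vector potential $A\in C^\infty(\overline\Omega;\mathbb R^2)$ with $\operatorname{curl}A=0$, we study
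$$H_{A,V}=(i\nabla+A)^2+V .$$
This operator is defined by the form $\int_\Omega|(i\nabla+A)u|^2+V|u|^2$ on $H^1(\Omega)$ (Neumann conditions) or on $H_0^1(\Omega)$ (Dirichlet conditions). All our results hold for both choices. Up to a gauge transformation, $A$ enters only through the classes modulo $1$ of its circulations
$$\Phi_i=\frac1{2\pi}\oint_{\sigma_i}A\cdot \mathrm d\mathbf x,\qquad i=1,\dots,k,$$
where $\sigma_i$ runs once anticlockwise round the $i$-th hole. We write $m(A,V)$ for the multiplicity of the first eigenvalue.

If all the circulations are integers, then $m(A,V)=1$. Helffer, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and Owen [HHOO99, Theorem 1.4] treated the case where they all lie in $1/2+\mathbb Z$. They described the nodal sets of the groundstates and deduced that
$$m(A,V)\le\begin{cases}2,&k=1,2,\\ k,&k\ge3\text{ odd},\\ k-1,&k\ge4\text{ even}.\end{cases}\tag{1.1}$$
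They showed that (1.1) is sharp for one hole, and asked how the maximal multiplicity grows with $k$ [HHOO99, Remarks 1.5(i)]. We know of no later improvement of (1.1). For general magnetic fields the multiplicity is unbounded, even on the sphere [BCC98].

Our main result determines the maximal multiplicity for every $k$ and every region.

**Theorem 1.1.** *Suppose that $\Phi_i\in\frac12\mathbb Z$ for all $i$. Let $k'$ be the number of holes with $\Phi_i\in1/2+\mathbb Z$, and put $N=\lceil k'/2\rceil$.*

1. *For every smooth potential $V$ we have $m(A,V)\le N+1$.*
2. *For every $m\in\{1,\dots,N+1\}$ there is a potential $V\in C_c^\infty(\Omega)$ with $m(A,V)=m$.*

*In particular, if the circulation around every hole is $1/2$, then*
$$\max_V\, m(A,V)=\lceil k/2\rceil+1 .\tag{1.2}$$

For $k=1,2$ and multiplicity two, independent groundstates have disjoint nodal sets [HHOO99, Theorem 1.4(iii)]. Intersections were expected to be possible for $k\ge3$ [HHOO99, Remarks 1.5(v)], and Theorem 1.1 confirms this. We call a groundstate *real* if it corresponds to a real function on the twofold covering of Section 2.

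**Corollary 1.2.** *If $k'\ge3$, there is a potential $V\in C_c^\infty(\Omega)$ such that every point of $\Omega$ is a common zero of two linearly independent real groundstates.*

**Remarks 1.3.**

(i) The values in (1.1) and (1.2) agree for $k\le4$. For every $k\ge5$ the value (1.2) is strictly smaller.

(ii) For the upper bound we stratify the groundstate eigenspace by the topology of the nodal domain and apply the Borsuk–Ulam theorem. This strategy is due to Sévennec [Sév02], who used it for the second eigenvalue on closed surfaces; see also [OR09]. Here we need the exact count for antisymmetric functions on a branched covering of the sphere.

(iii) For the lower bound we transplant a matrix from a graph to $\Omega$ by Colin de Verdière's transversality method [CdV87, CdV88]. The corresponding notion for signed graphs was introduced in [AHLH12]. The main point is the choice of graph. Transversality requires about $m^2/2$ parameters, and so a graph with of the order of $m^2$ faces, but only $2N$ faces may carry flux. We meet both requirements by gluing a planar network to its dual. The kernel then consists of discrete holomorphic functions in the sense of Duffin [Duf68]; see also [Mer01].

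(iv) The closest recent work is that of Chen, Long and Zhang [CLZ26]. They prove that the largest multiplicity of the $j$-th eigenvalue of the non-magnetic Laplacian on a plane domain is $j$, for $j\ge3$. Their examples also come from planar graphs, by way of divergence form operators and Brouwer's theorem. Their matrices have $j-1$ negative eigenvalues, whereas a groundstate calls for a non-negative matrix. We use none of their results; Proposition 6.2 relates the two problems.

(v) The potential is essential to our construction, and we do not determine the maximum over regions when $V=0$. Nor do we treat circulations outside $\frac12\mathbb Z$.

## 2. Reduction to a twofold covering manifold

If $N=0$, then $H_{A,V}$ is gauge equivalent to $-\Delta+V$ and Theorem 1.1 is classical. From now on $N\ge1$.

The complement of $\Omega$ in $S^2=\mathbb R^2\cup\{\infty\}$ consists of disjoint closed discs $K_0,\dots,K_k$, where $\infty\in K_0$. Put $\Phi_0=-(\Phi_1+\dots+\Phi_k)$ and call $K_i$ *odd* if $\Phi_i\in1/2+\mathbb Z$. There are exactly $2N$ odd discs. Let $P$ consist of one interior point of each of them, and put $X=S^2\setminus P$.

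In a suitable Möbius coordinate $z$ we have $P=\{z_1,\dots,z_{2N-1},\infty\}$. Define
$$\tilde X=\Big\{(z,y)\in\mathbb C^2:\ y^2=\prod_{j=1}^{2N-1}(z-z_j)\ne0\Big\},\qquad \Pi(z,y)=z,\qquad G(z,y)=(z,-y).$$
Then $\Pi:\tilde X\to X$ is a twofold covering with deck transformation $G$. A simple closed curve in $X$ lifts to a closed curve exactly when it has an even number of points of $P$ on each side. The map
$$\omega=y/|y|:\tilde X\to S^1\qquad\text{satisfies}\qquad\omega\circ G=-\omega.\tag{2.1}$$

We give the connected surface $\tilde\Omega=\Pi^{-1}(\Omega)$ the lifted Euclidean metric. A function $f$ on it is *antisymmetric* if $f\circ G=-f$. Let $\mathcal H$ be the space of real antisymmetric functions in $H^1(\tilde\Omega)$, or in $H^1_0(\tilde\Omega)$ in the Dirichlet case. For $f\in\mathcal H$ the functions $f^2$ and $|\nabla f|^2$ descend to $\Omega$, and we set
$$q_V(f)=\int_\Omega|\nabla f|^2+Vf^2 .$$

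The next two lemmas are essentially in [HHOO99, Sections 3 and 4]. We include the short proofs because we allow integer circulations as well.

**Lemma 2.1.** *The operator $H_{A,V}$ is unitarily equivalent to the complexification of the operator defined by $q_V$ on $\mathcal H$.*

*Proof.* The holonomy $\exp(i\oint A\cdot\mathrm d\mathbf x)$ and the monodromy of $\Pi$ are characters of $H_1(\Omega;\mathbb Z)$. Both equal $-1$ round the odd holes and $+1$ round the others, so they coincide. Hence there is a smooth function $\zeta$ of modulus one on $\tilde\Omega$ with $\nabla\zeta=i\zeta\tilde A$ and $\zeta\circ G=-\zeta$, where $\tilde A$ is the lift of $A$. Since $(i\nabla+\tilde A)(\zeta f)=i\zeta\nabla f$, the map $u\mapsto\bar\zeta\,(u\circ\Pi)$ gives the equivalence. ∎

Let $U\subset\mathcal H$ be the eigenspace of the lowest eigenvalue $\lambda_1$ of $q_V$. Its real dimension is $m(A,V)$, and its elements are smooth up to the boundary. For $f\in U\setminus\{0\}$ put
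$$D(f)=\{x\in\tilde\Omega:f(x)>0\}.$$
This set is non-empty, and $G D(f)=D(-f)$ is disjoint from it.

**Lemma 2.2.** *The set $D(f)$ is connected.*

*Proof.* Let $D$ be a component of $D(f)$, and let $g$ equal $f$ on $D\cup GD$ and zero elsewhere. Then $g$ is Lipschitz and antisymmetric, and it vanishes on the boundary in the Dirichlet case. Thus $g\in\mathcal H$. Testing the equation for $f$ with $g$ gives $q_V(g)=\lambda_1\int_\Omega g^2$, so $g\in U$. If $D(f)$ had a second component, $g$ would vanish there, contrary to unique continuation. ∎

## 3. The nodal domain and the upper bound

For an open set $D\subset\tilde X$, let $R(D)$ be the image of $H_1(D;\mathbb R)$ in the finite dimensional space $H_1(\tilde X;\mathbb R)$.

**Lemma 3.1.** *Let $D\subset\tilde X$ be open and connected, with $D\cap GD=\emptyset$. Then $\dim R(D)\le N-1$. Moreover $G_*R(D)\ne R(D)$ unless $R(D)=0$.*

*Proof.* The map $\Pi$ is a diffeomorphism from $D$ onto $\Pi(D)$. By exhaustion, there is a compact connected subsurface $\tilde\Sigma\subset D$ with smooth boundary whose homology maps onto $R(D)$. Put $\Sigma=\Pi(\tilde\Sigma)$.

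The set $S^2\setminus\Sigma$ is a disjoint union of open discs $O_1,\dots,O_n$. Orient the curves $\gamma_i=\partial O_i$ as the boundary of $\Sigma$, and let $\tilde\gamma_i$ be their lifts to $\tilde\Sigma$. The classes $[\tilde\gamma_i]$ span $R(D)$, and their sum is zero.

Since $\tilde\gamma_i$ is closed, $O_i$ contains an even number of points of $P$. If it contains none, then $\tilde\gamma_i$ bounds a disc in $\tilde X$. Number the discs so that those which meet $P$ are $O_1,\dots,O_c$. Then $1\le c\le N$, and $R(D)$ is spanned by $c$ classes with sum zero. Therefore $\dim R(D)\le c-1\le N-1$.

Suppose that $R(D)\neq0$, so that $c\ge2$. Join a point of $P\cap O_1$ to a point of $P\cap O_2$ by an arc which runs first in $O_1$, then in $\Sigma$, and then in $O_2$. We take it to cross $\gamma_1$ and $\gamma_2$ once each, transversally, and to meet $P$ only at its ends. Lift the open arc so that its middle part lies in $\tilde\Sigma$.

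The lift is a properly embedded line in the oriented surface $\tilde X$. Intersection with it therefore defines a linear functional on $H_1(\tilde X;\mathbb R)$. This functional equals $\pm1$ on $[\tilde\gamma_1]\in R(D)$. It vanishes on $G_*R(D)$, because the line misses $G\tilde\Sigma$. ∎

Let $\mathbb S$ be the unit sphere of $U$, and write $R(f)=R(D(f))$. Then $R(-f)=G_*R(f)$. The space $R(f)$ is spanned by finitely many loops on which $f>0$, and so
$$R(f')\supset R(f)\qquad\text{for all $f'\in\mathbb S$ sufficiently close to $f$.}\tag{3.1}$$
Consequently the sets
$$Z_j=\{f\in\mathbb S:\dim R(f)\le j\}$$
are closed and invariant under $f\mapsto-f$. Lemmas 2.2 and 3.1 show that $Z_{N-1}=\mathbb S$.

**Lemma 3.2.** *There is a continuous odd map $F_0:Z_0\to S^1$.*

*Proof.* By compactness of $\mathbb S$ there are a finite set $T=GT\subset\tilde\Omega$ and a number $\delta>0$ such that $\max_Tf>\delta$ for every $f\in\mathbb S$. The weights
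$$w_x(f)=\frac{(f(x)-\delta)_+}{\sum_{x'\in T}(f(x')-\delta)_+},\qquad x\in T,$$
are continuous in $f$ and have sum one.

If $f\in Z_0$, then the closed form $\mathrm d\arg\omega$ has no periods on $D(f)$. Hence $\omega=e^{i\vartheta_f}$ on $D(f)$ for some continuous real function $\vartheta_f$. As $D(f)$ is connected, $\vartheta_f$ is unique up to an additive constant in $2\pi\mathbb Z$. The number
$$F_0(f)=\exp\Big(i\sum_{x\in T\cap D(f)}w_x(f)\,\vartheta_f(x)\Big)$$
does not depend on this constant. By (2.1) we may take $\vartheta_{-f}(Gx)=\vartheta_f(x)+\pi$. Since $w_{Gx}(-f)=w_x(f)$, the map $F_0$ is odd.

To prove continuity at $f$, choose a compact connected set $C\subset D(f)$ containing $T\cap D(f)$. For $f'\in Z_0$ near $f$ we have $C\subset D(f')$, so we may take $\vartheta_{f'}=\vartheta_f$ on $C$. For such $f'$ we also have $w_x(f')=0$ whenever $x\in T\setminus D(f)$. Continuity of $F_0$ now follows from that of the weights. ∎

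*Proof of Theorem 1.1(1).* We construct, by induction on $j$, continuous odd maps
$$F_j:Z_j\to\mathbb R^{j+2}\setminus\{0\}.$$
Lemma 3.2 provides $F_0$. Let $j\ge1$.

On $Z_j\setminus Z_{j-1}$ the subspace $R(f)$ is locally constant, by (3.1), and it differs from $G_*R(f)$, by Lemma 3.1. From each pair $\{R,G_*R\}$ which occurs, select one member. Put $\epsilon(f)=1$ if $R(f)$ is a selected subspace, and $\epsilon(f)=-1$ otherwise. Then $\epsilon$ is locally constant and odd on $Z_j\setminus Z_{j-1}$. Set $\epsilon=0$ on $Z_{j-1}$.

Extend $F_{j-1}$ to $\mathbb S$ by Tietze's theorem, and let $\bar F:\mathbb S\to\mathbb R^{j+1}$ be the odd part of the extension. It still agrees with $F_{j-1}$ on $Z_{j-1}$. Define
$$F_j(f)=\big(\bar F(f),\ \epsilon(f)\operatorname{dist}(f,Z_{j-1})\big),$$
where the distance is taken to be $1$ if $Z_{j-1}$ is empty. This map is continuous and odd on $Z_j$. Its first entry is non-zero on $Z_{j-1}$, and its second entry is non-zero elsewhere. This completes the induction.

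For $j=N-1$ we obtain a continuous odd map $\mathbb S\to\mathbb R^{N+1}\setminus\{0\}$. The Borsuk–Ulam theorem gives $\dim U\le N+1$. ∎

## 4. A signed planar graph

**Definition 4.1.** A *signed plane graph* is a finite connected graph $\Gamma=(\mathcal V,\mathcal E)$ embedded in the sphere, with a sign $s_e=\pm1$ on each edge. We allow parallel edges but no loops, and require each face to be bounded by a cycle. A face is *odd* if the product of the signs on its boundary is $-1$.

A quadratic form on $\mathbb R^{\mathcal V}$ is *admissible* if it can be written as
$$M(a)=\sum_{e=xy\in\mathcal E}c_e\,(a_x-s_ea_y)^2+\sum_{x\in\mathcal V}d_x\,a_x^2,\qquad c_e>0,\quad d_x\in\mathbb R.\tag{4.1}$$
It is *transversal* if the restrictions to $W=\ker M$ of the forms $a_x^2$ $(x\in\mathcal V)$ and $a_xa_y$ $(xy\in\mathcal E)$ span the space of all quadratic forms on $W$. This is the strong Arnold property.

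**Proposition 4.2.** *For every $N\ge1$ there is a signed plane graph $\Gamma_N$ with exactly $2N$ odd faces which carries a non-negative, admissible, transversal form $M$ with $\dim\ker M=N+1$.*

*Proof.* For $N=1$, take two vertices joined by two edges of opposite sign, and let
$$M(a)=(a_x-a_y)^2+(a_x+a_y)^2-2a_x^2-2a_y^2=0 .$$
All the assertions are clear in this case. Assume now that $N\ge2$.

*Step 1: a tiling.* Take unit vectors $e_1,\dots,e_N$ whose arguments increase strictly in $(0,\pi)$. For $0\le i\le j\le N$ put $v_{ij}=e_{i+1}+\dots+e_j$, so that $v_{ii}=0$. For $1\le i<j\le N$, consider the rhombus
$$\rho_{ij}=v_{i,j-1}+[0,1]e_i+[0,1]e_j .$$
Its vertices, in anticlockwise order, are $v_{i,j-1},\ v_{i-1,j-1},\ v_{i-1,j},\ v_{ij}$.

These rhombi tile, edge to edge, the convex $2N$-gon $Y=\sum_l[0,1]e_l$. Indeed, adding the summand $[0,1]e_j$ to $\sum_{l<j}[0,1]e_l$ attaches the strip $\rho_{1j},\dots,\rho_{j-1,j}$ along the boundary path $v_{0,j-1},v_{1,j-1},\dots,v_{j-1,j-1}$.

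Let $\mathcal V$ be the vertex set of the tiling. It consists of the origin and the points $v_{ij}$ with $i<j$. Colour $v_{ij}$ black if $j-i$ is even and white otherwise. The colours alternate round each rhombus. Denote the boundary vertices of $Y$, in anticlockwise order, by $b_0=0,\ b_1=v_{01},\ \dots,\ b_{2N}=b_0$. Thus $b_l$ is black exactly when $l$ is even.

*Step 2: the form.* For a rhombus $\rho$ with vertices $x_1,\dots,x_4$ in anticlockwise order, where $x_1$ is black, put
$$L_\rho(a)=(a_{x_3}-a_{x_1})-(a_{x_4}-a_{x_2}).$$
The other choice of $x_1$ only changes the sign of $L_\rho$. Define
$$M(a)=\sum_\rho L_\rho(a)^2\ \ge0 .$$
The cross term in $L_\rho(a)^2$ is
$$-2\,(a_{x_1}a_{x_2}-a_{x_2}a_{x_3}+a_{x_3}a_{x_4}-a_{x_4}a_{x_1}).$$
So a side $xy$ contributes $-2a_xa_y$ if it is traversed from black to white, and $+2a_xa_y$ otherwise. An interior side is traversed once in each direction, and its two contributions cancel. It follows that
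$$M(a)=\sum_{\text{diagonals }xy}(a_x-a_y)^2+\sum_{l=0}^{2N-1}\big(a_{b_l}-(-1)^la_{b_{l+1}}\big)^2-2\sum_{l=0}^{2N-1}a_{b_l}^2 .\tag{4.2}$$
Let the edges of $\Gamma_N$ be the diagonals of the rhombi, with sign $+1$, and the sides $b_lb_{l+1}$ of $Y$, with sign $(-1)^l$. By (4.2), $M$ is admissible.

*Step 3: the faces.* Form a sphere by gluing two copies $Y^+$ and $Y^-$ of $Y$ along their boundaries. Draw the edges $b_lb_{l+1}$ on the common boundary, the diagonals with black ends in $Y^+$, and those with white ends in $Y^-$. This embeds $\Gamma_N$ in the sphere.

In $Y^+$ each rhombus is cut into two triangles, each with one white vertex. The triangles at a given white vertex $x$ make up one face. In the same way, the faces in $Y^-$ correspond to the black vertices. Every face is bounded by a cycle, and so $\Gamma_N$ is connected.

If $x$ is interior to $Y$, its face is bounded by diagonals alone and is not odd. If $x=b_l$, its face is bounded by diagonals and by the two edges $b_{l-1}b_l$ and $b_lb_{l+1}$. These have opposite signs, so the face is odd. Hence there are exactly $2N$ odd faces.

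*Step 4: the kernel.* The kernel $W$ of $M$ is given by the discrete Cauchy–Riemann equations $L_\rho=0$. Let $\xi_{ij}\in W^*$ be evaluation at $v_{ij}$, and put $\xi=\xi_{00}$ and $\eta_l=\xi_{l-1,l}$. The equation for $\rho_{ij}$ reads
$$\xi_{i-1,j}=\xi_{i,j-1}\pm(\xi_{ij}-\xi_{i-1,j-1}),\qquad1\le i<j\le N.\tag{4.3}$$
There is exactly one such equation for each vertex $v_{pq}$ with $q-p\ge2$. It expresses the value there through values at vertices with smaller $q-p$. Therefore $\xi,\eta_1,\dots,\eta_N$ form a basis of $W^*$, and $\dim W=N+1$. By induction on $j-i$, equation (4.3) also gives
$$\xi_{i-1,j}\in\pm\eta_i\pm\eta_j+\operatorname{span}\{\xi,\eta_{i+1},\dots,\eta_{j-1}\},\qquad 1\le i<j\le N.\tag{4.4}$$

*Step 5: transversality.* Let $\beta$ be a symmetric bilinear form on $W^*$. Suppose that $\beta(\xi_{ij},\xi_{ij})=0$ for all $i\le j$, and that $\beta$ vanishes on the pair of evaluations at the ends of each edge. By duality, it suffices to show that $\beta=0$.

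The edge $b_0b_1$ gives $\beta(\xi,\eta_1)=0$. For $j=i+1$, equation (4.3) becomes
$$\xi_{i-1,i+1}=\xi\pm(\eta_{i+1}-\eta_i).$$
The vertex $v_{i-1,i+1}$ is joined to the origin by a diagonal. Pairing this equation with $\xi$ therefore gives $\beta(\xi,\eta_{i+1})=\beta(\xi,\eta_i)$. Hence $\beta(\xi,\cdot)=0$.

Next we show that $\beta(\eta_i,\eta_j)=0$ for $i\le j$, by induction on $j-i$. For $i=j$ this is assumed. For $i<j$, (4.4) and the induction hypothesis give
$$0=\beta(\xi_{i-1,j},\xi_{i-1,j})=\pm2\beta(\eta_i,\eta_j).$$
Thus $\beta=0$. ∎

## 5. Construction of the potential

We now pass from a graph to the given region $\Omega$, whose complement contains $2N$ odd discs. The method is that of [CdV87, CdV88]. We give a complete proof of the version which we need.

**Proposition 5.1.** *Let $\Gamma$ be a signed plane graph with exactly $2N$ odd faces. Let $M$ be an admissible transversal form on $\Gamma$ with $n$ negative eigenvalues, and let $1\le m\le\dim\ker M$. Then there is a potential $V\in C_c^\infty(\Omega)$ such that $H_{A,V}$ has exactly $n$ negative eigenvalues and $\dim\ker H_{A,V}=m$.*

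*Proof.* *Step 1: placing the graph in $\Omega$.* Choose $k+1$ disjoint small closed discs inside the faces of $\Gamma$, with one distinguished disc in each odd face. Some homeomorphism of the sphere carries these discs to $K_0,\dots,K_k$ and the distinguished ones to the odd discs. We may thus assume that $\Gamma\subset\Omega$, that each odd face contains exactly one point of $P$, and that the other faces contain none. After a small isotopy the edges are polygonal.

A cycle of $\Gamma$ is the sum modulo $2$ of the boundaries of the faces on one side of it. Hence the product of its signs equals the monodromy of $\Pi$ along it.

Thicken $\Gamma$ inside $\Omega$ as follows. Replace a short straight piece of each edge $e$ by a small closed square $S_e$. Replace the remaining tree at each vertex $x$ by a thin closed polygonal disc $B_x$. We do this so that the $B_x$ are pairwise disjoint, the $S_e$ are pairwise disjoint, and for $e=xy$ the square $S_e$ meets only $B_x$ and $B_y$, along two opposite sides.

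We can choose lifts $\tilde B_x\subset\tilde\Omega$ with the following property: for every edge $e=xy$, the lift of $S_e$ adjacent to $\tilde B_x$ is adjacent to $\tilde B_y$ if $s_e=1$, and to $G\tilde B_y$ if $s_e=-1$. To see this, arrange the property along a spanning tree. It then holds for the other edges because signs and monodromy agree on cycles.

Fix non-negative functions $\varphi_x\in C_c^\infty(\operatorname{int}B_x)$ with integral one. Define $\mu:\mathcal H\to\mathbb R^{\mathcal V}$ by
$$\mu(f)_x=\int_{\tilde B_x}(\varphi_x\circ\Pi)\,f .$$

*Step 2: a family of forms.* Let $W=\ker M$, and let $h$ range over the quadratic forms on $W$. By transversality there are coefficients $c_e(h)$ and $d_x(h)$, affine in $h$, such that the corresponding form $M_h$ in (4.1) satisfies
$$M_0=M,\qquad M_h|_W=h .$$
We restrict $h$ to a closed ball about $0$ on which all $c_e(h)$ are positive. Below, $C$ denotes constants which are independent of $h$ and of a small parameter $\varepsilon>0$.

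Choose $\chi_x,\chi_e\in C_c^\infty(\Omega;[0,1])$ which equal one on $B_x$ and $S_e$ respectively, and which are supported within distance $\varepsilon^2$ of these sets. Put
$$\sigma=\varepsilon+\frac1\varepsilon\sum_x\chi_x+\sum_ec_e(h)\chi_e,\qquad\kappa=\sum_xd_x(h)\varphi_x,$$
$$q_{\varepsilon,h}(f)=\int_\Omega\sigma|\nabla f|^2+\kappa f^2,\qquad f\in\mathcal H .$$
The function $\sigma$ is smooth, positive, and constant near $\partial\Omega$. Multiplication by $\sqrt\sigma$ is therefore an automorphism of $\mathcal H$, and integration by parts gives
$$q_{\varepsilon,h}(f)=q_V(\sqrt\sigma f),\qquad V=\frac{\Delta\sqrt\sigma}{\sqrt\sigma}+\frac\kappa\sigma\in C_c^\infty(\Omega).\tag{5.1}$$
By Lemma 2.1, it is enough to find $\varepsilon$ and $h$ for which $q_{\varepsilon,h}$ has index $n$ and nullity $m$.

*Step 3: a lower bound.* Let $f\in\mathcal H$, and put $a=\mu(f)$ and $I=\sum_x\int_{B_x}|\nabla f|^2$. The Poincaré inequality on $\tilde B_x$ gives
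$$0\le\int_\Omega\varphi_xf^2-a_x^2=\int_{\tilde B_x}(\varphi_x\circ\Pi)(f-a_x)^2\le CI .$$

For $e=xy$, consider the lift of $S_e$ adjacent to $\tilde B_x$. Let $\alpha$ and $\alpha'$ be the means of $f$ over its two sides which lie above $B_x$ and $B_y$. The trace and Poincaré inequalities give
$$|\alpha-a_x|^2+|\alpha'-s_ea_y|^2\le CI .$$
Since $S_e$ is a square, the Cauchy–Schwarz inequality gives $\int_{S_e}|\nabla f|^2\ge(\alpha-\alpha')^2$. Using $(t+t')^2\ge(1-\sqrt\varepsilon)t^2-t'^2/\sqrt\varepsilon$, we obtain
$$\int_{S_e}|\nabla f|^2\ge(a_x-s_ea_y)^2-C\sqrt\varepsilon\,|a|^2-C\varepsilon^{-1/2}I .$$

Now $\sigma\ge\varepsilon+\varepsilon^{-1}\sum_x\mathbf 1_{B_x}+\sum_ec_e(h)\mathbf 1_{S_e}$. For small $\varepsilon$ the term $\varepsilon^{-1}I$ absorbs all the errors involving $I$, and so
$$q_{\varepsilon,h}(f)\ge M_h(a)-C\sqrt\varepsilon\,|a|^2+\varepsilon\int_\Omega|\nabla f|^2 .\tag{5.2}$$

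*Step 4: an upper bound.* For $a\in\mathbb R^{\mathcal V}$, let $f_a$ equal $a_x$ on $\tilde B_x$ and $-a_x$ on $G\tilde B_x$, and interpolate affinely across the lifted squares. Extend $f_a$ to an antisymmetric Lipschitz function with compact support in $\tilde\Omega$, independently of $\varepsilon$ and $h$. By doing this first for a basis, we may assume that $f_a$ is linear in $a$. Then $\mu(f_a)=a$ and $|\nabla f_a|\le C|a|$. Moreover $\nabla f_a=0$ over the interior of each $B_x$, and
$$\int_{S_e}|\nabla f_a|^2=(a_x-s_ea_y)^2 .$$
The functions $\chi_x-\mathbf 1_{B_x}$ and $\chi_e-\mathbf 1_{S_e}$ vanish outside sets of area at most $C\varepsilon^2$. Hence
$$q_{\varepsilon,h}(f_a)\le M_h(a)+C\varepsilon|a|^2 .\tag{5.3}$$

*Step 5: reduction to finite dimensions.* Antisymmetric functions have mean zero on the connected surface $\tilde\Omega$, so $(\int_\Omega|\nabla f|^2)^{1/2}$ is an equivalent norm on $\mathcal H$. By (5.2), $q_{\varepsilon,h}$ is coercive on $\ker\mu$, uniformly in $h$ for fixed $\varepsilon$. The Lax–Milgram theorem shows that
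$$M_{\varepsilon,h}(a)=\min\{q_{\varepsilon,h}(f):\mu(f)=a\}$$
is a well defined quadratic form on $\mathbb R^{\mathcal V}$ which depends continuously on $h$. The minimisers form a $q_{\varepsilon,h}$-orthogonal complement of $\ker\mu$. Therefore $q_{\varepsilon,h}$ and $M_{\varepsilon,h}$ have the same index and the same nullity. From (5.2) and (5.3),
$$\|M_{\varepsilon,h}-M_h\|\le C\sqrt\varepsilon .\tag{5.4}$$

*Step 6: choice of the parameters.* Write forms on $\mathbb R^{\mathcal V}=W\oplus W^\perp$ as block matrices. Then $M=\operatorname{diag}(0,M_{22})$, where $M_{22}$ is invertible and has index $n$. For $M'$ near $M$, the block $M'_{22}$ is also invertible and has index $n$. The form $M'$ is then congruent to $\operatorname{diag}(F(M'),M'_{22})$, where
$$F(M')=M'_{11}-M'_{12}(M'_{22})^{-1}M'_{21}=M'_{11}+O(\|M'-M\|^2).$$
Together with (5.4) and $M_h|_W=h$, this gives, for small $h$ and $\varepsilon$,
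$$\|F(M_{\varepsilon,h})-h\|\le C\big(\|h\|^2+\sqrt\varepsilon\big).$$

Fix a small $r>0$ with $Cr^2\le r/4$, and then a small $\varepsilon$ with $C\sqrt\varepsilon\le r/4$. Choose a non-negative form $h_0$ on $W$ with nullity $m$ and $\|h_0\|\le r/2$. The continuous map
$$h\longmapsto h_0+h-F(M_{\varepsilon,h})$$
sends the ball $\|h\|\le r$ into itself, so it has a fixed point by Brouwer's theorem. At this point $F(M_{\varepsilon,h})=h_0$. Hence $M_{\varepsilon,h}$, and with it $q_{\varepsilon,h}$, has index $n$ and nullity $m$. The required potential is given by (5.1). ∎

*Proof of Theorem 1.1(2).* Apply Proposition 5.1, with $n=0$, to the graph and form of Proposition 4.2. The resulting operator is non-negative and has a kernel of dimension $m$. Its first eigenvalue is thus zero, with multiplicity $m$. ∎

*Proof of Corollary 1.2.* Since $N\ge2$, we can choose $V$ with $\dim U\ge3$. Given $x\in\Omega$, the elements of $U$ which vanish at a point above $x$ form a subspace of dimension at least two. Two independent elements of this subspace give the required groundstates, by Lemma 2.1. ∎

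## 6. Additional results and examples

**Example 6.1.** For $N=2$ the tiling has a single rhombus, and $\Gamma_2$ is a tetrahedron with four odd faces. After changing the signs of two variables, the form becomes $(a_1+a_2+a_3+a_4)^2$. This is the odd $K_4$ of [AHLH12]. It shows that (1.1) is sharp for $k=3,4$.

For $N=3$ we have a hexagon tiled by three rhombi. The graph has seven vertices and six odd faces, and the kernel has dimension four. So the maximal multiplicity for $k=5,6$ is four, whereas (1.1) allows five.

In the graphs $\Gamma_N$, a pair of odd faces can be exchanged for one negative eigenvalue. This gives examples higher up in the spectrum.

**Proposition 6.2.** *Let $\Omega$, $A$ and $N\ge1$ be as in Theorem 1.1, and let $j\ge1$. There is a potential $V\in C_c^\infty(\Omega)$ such that $H_{A,V}$ has exactly $j-1$ negative eigenvalues and its $j$-th eigenvalue is zero, with multiplicity $N+j$.*

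*Proof.* Start from the graph $\Gamma_{N+j-1}$ and its form $M$, and choose $j-1$ of the negative edges $b_lb_{l+1}$. Replace each chosen edge $xy$ by a path $xzy$ through a new vertex $z$, with both signs positive. The two faces adjacent to this edge cease to be odd. Different negative edges are adjacent to different faces, so exactly $2N$ odd faces remain.

Put $M'(a)=M(a)-\sum_z(a_z+a_x+a_y)^2$. The identity
$$(a_x+a_y)^2-(a_z+a_x+a_y)^2=(a_z-a_x)^2+(a_z-a_y)^2-3a_z^2-a_x^2-a_y^2$$
shows that $M'$ is admissible on the new graph. Taking the sums $a_z+a_x+a_y$ as new variables, we see that $M'$ has index $j-1$. We also see that restriction to the old vertices identifies $\ker M'$ with $\ker M$, which has dimension $N+j$.

Step 5 of the proof of Proposition 4.2 used only the vertices, the diagonals at the origin and the positive edge $b_0b_1$. All of these are still present, so $M'$ is transversal. Proposition 5.1 completes the proof. ∎

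The value $N+j$ is optimal for $j=1$, by Theorem 1.1. For $N=0$ and $j\ge3$ it is the optimal value found in [CLZ26]. We have not proved that it is optimal when $N\ge1$ and $j\ge2$.

## References

[AHLH12] M. Arav, F. J. Hall, Z. Li and H. van der Holst, *A graph minors characterization of signed graphs whose signed Colin de Verdière parameter $\nu$ is two*, arXiv:1209.4628.

[BCC98] G. Besson, B. Colbois and G. Courtois, *Sur la multiplicité de la première valeur propre de l'opérateur de Schrödinger avec champ magnétique sur la sphère $S^2$*, Trans. Amer. Math. Soc. **350** (1998), 331–345.

[CdV87] Y. Colin de Verdière, *Construction de laplaciens dont une partie finie du spectre est donnée*, Ann. Sci. École Norm. Sup. **20** (1987), 599–615.

[CdV88] Y. Colin de Verdière, *Sur une hypothèse de transversalité d'Arnold*, Comment. Math. Helv. **63** (1988), 184–193.

[CLZ26] Z. Chen, C.-G. Long and S. Zhang, *Sharp universal bound on the multiplicity of Dirichlet, Neumann, and Robin eigenvalues on bounded plane domains*, arXiv:2611.39408.

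[Duf68] R. J. Duffin, *Potential theory on a rhombic lattice*, J. Combin. Theory **5** (1968), 258–272.

[HHOO99] B. Helffer, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and M. P. Owen, *Nodal sets for groundstates of Schrödinger operators with zero magnetic field in non simply connected domains*, Commun. Math. Phys. **202** (1999), 629–649. Statements are numbered as in arXiv:math/9807064.

[Mer01] C. Mercat, *Discrete Riemann surfaces and the Ising model*, Commun. Math. Phys. **218** (2001), 177–216.

[OR09] J.-P. Otal and E. Rosas, *Pour toute surface hyperbolique de genre $g$, $\lambda_{2g-2}>1/4$*, Duke Math. J. **150** (2009), 101–115.

[Sév02] B. Sévennec, *Multiplicity of the second Schrödinger eigenvalue on closed surfaces*, Math. Ann. **324** (2002), 195–211.
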